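\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\I{{\mathcal I}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Cl{{\rm Cl}}
\def\Aut{{\rm Aut}}
\def\Stab{{\rm Stab}}
\def\Disc{{\rm Disc}}
\def\adj{{\rm adj}}
\def\vol{{\rm vol}}
\def\Nm{{\rm N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{A short proof of the Bhargava--Varma theorem on 2-torsion in the class groups, narrow class groups, and ideal groups of cubic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhargava and Varma showed that $|\Cl_2(R)|-\frac14|\I_2(R)|$ has mean value $1$ over every acceptable family of totally real cubic orders $R$, and obtained companion results for complex orders and for narrow class groups. Their proof rests on Bhargava's count of pairs of ternary quadratic forms, on his uniformity estimate for quartic rings, and on the Davenport--Heilbronn theorem with local conditions.

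We give a short proof of the full theorem that assumes none of these three results. One elementary estimate, obtained by counting lattice points in boxes, shows that few orbits lie high in the cusp. The mean value is then a ratio of two volumes, and this ratio can be found without computing either of them.
\end{abstract}

\section{Introduction}

Let $R$ be an order in a cubic field, and let $\I(R)$ be its group of invertible fractional ideals. Dividing $\I(R)$ by the principal ideals gives the class group $\Cl(R)$, and dividing by those with a totally positive generator gives the narrow class group $\Cl^+(R)$. We write $\I_2(R)$, $\Cl_2(R)$ and $\Cl_2^+(R)$ for the $2$-torsion subgroups. All averages are over isomorphism classes, ordered by absolute discriminant.

We give a new proof of two theorems of Bhargava and Varma \cite{BV}. The first concerns fields.

\begin{theorem}\label{fields}
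Consider the cubic fields that satisfy given local conditions at finitely many primes.
\begin{itemize}
\item[{\rm (a)}] Over the totally real ones, the mean of $|\Cl_2|$ is $5/4$.
\item[{\rm (b)}] Over the complex ones, the mean of $|\Cl_2|=|\Cl_2^+|$ is $3/2$.
\item[{\rm (c)}] Over the totally real ones, the mean of $|\Cl_2^+|$ is $2$.
\end{itemize}
\end{theorem}

For the family of all cubic fields, (a) and (b) go back to Bhargava \cite{density}.

Theorem~\ref{fields} is a special case of a result on orders. For each prime $p$, fix a nonempty set $\Sigma_p$ of isomorphism classes of orders in \'etale cubic $\Q_p$-algebras. The collection $(\Sigma_p)$ is \emph{acceptable} if, for all large $p$, every maximal order that is not totally ramified belongs to $\Sigma_p$.

\begin{theorem}\label{main}
Let $(\Sigma_p)$ be acceptable, and let $\Sigma$ be the family of cubic orders $R$ with $R\otimes\Z_p\in\Sigma_p$ for every $p$.
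\begin{itemize}
\item[{\rm (a)}] Over totally real $R\in\Sigma$, the mean of $|\Cl_2(R)|-\frac14|\I_2(R)|$ is $1$.
\item[{\rm (b)}] Over complex $R\in\Sigma$, the mean of $|\Cl_2(R)|-\frac12|\I_2(R)|=|\Cl_2^+(R)|-\frac12|\I_2(R)|$ is $1$.
\item[{\rm (c)}] Over totally real $R\in\Sigma$, the mean of $|\Cl_2^+(R)|-|\I_2(R)|$ is $1$.
\end{itemize}
\end{theorem}

The proof in \cite{BV} uses a parametrization from \cite{HCL} to turn these means into counts of pairs of ternary quadratic forms. It then imports three substantial results: the asymptotic count of such pairs, proved in \cite{density} by averaging over fundamental domains and analyzing the cusp case by case; the uniformity estimates of \cite[Prop.~23]{density} and \cite{geosieve}; and the count of cubic orders with local conditions \cite[Thm.~8]{BST}. An explicit Jacobian computation, delicate at the prime $2$, makes the constants comparable. Later work builds on the same methods. Ho, Shankar and Varma \cite{HSV} extend them to binary forms of odd degree, Swaminathan \cite{Sw} finds the mean of $|\I_2(R)|$ over all cubic orders, and Ray \cite{Ray} adds conditions on the shape. For maximal orders one may instead count quartic fields and apply class field theory \cite{density,BSW}.

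We keep the parametrization, which we derive by linear algebra, and dispense with all three imported results. There are three simplifications.
\begin{itemize}
\item \emph{The cusp.} An orbit that meets a very skew box meets a slightly larger box many times. This bounds the whole cusp by one inequality (Lemma~\ref{cusp}), for binary cubic forms and for pairs of ternary forms alike. The rest of the count is a Riemann sum.
\item \emph{The sieve.} Away from a locus of codimension two, an order that violates the condition at a large prime $p$ has index $p$ in another cubic order. Passing to that order gives the tail estimate (Lemma~\ref{tail}). Quartic rings never appear.
\item \emph{The constant.} We compare the two counts one fibre at a time. No Euler product for $\Sigma$ is evaluated, and the Jacobian cancels by the product formula.
\end{itemize}
Besides Dirichlet's unit theorem, we quote five classical facts, each stated where it is used: the Delone--Faddeev correspondence, the existence of reduced bases of lattices, Hilbert's irreducibility theorem, Ekedahl's sieve, and the volume of $\SL_3(\Z)\backslash\SL_3(\R)$.

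Several ideas are borrowed. The statements in Sections 2 and 3 are in substance those of \cite{HCL,BV}, and the linear algebra by which we reprove them is in the spirit of \cite{Wood,BGW}. The translates in Lemma~\ref{cusp} are a discrete substitute for the averaging of \cite{density}, and the nonvanishing conditions used there also come from \cite{density}. Related counts, for rings with prescribed successive minima or shape, appear in \cite{Ve,BH}. Overrings are used to sieve binary cubic forms in \cite{BST}, and the separate treatment of a codimension two locus follows \cite{geosieve}. The cancellation of the Jacobian is a device of Bhargava and Shankar \cite{BS}, applied to the present representation in \cite{HSV}.

Section 2 sets up the parametrization, and Section 3 relates it to class groups. Section 4 bounds the cusp, Section 5 counts orbits with local conditions, and Section 6 compares the volumes.

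\section{Parametrization by pairs of ternary quadratic forms}

Let $U$ be the space of binary cubic forms $f=ax^3+bx^2y+cxy^2+dy^3$, and let $V$ be the space of pairs $v=(A,B)$ of symmetric $3\times3$ matrices $A=(a_{ij})$, $B=(b_{ij})$. Define
\[\pi:V\to U,\qquad \pi(A,B)=\det(xA+yB).\]
The group $\GL_2$ acts on both spaces by substituting $(x,y)g$ for $(x,y)$ in $f$ and in $xA+yB$. The group $\SL_3$ acts on $V$ by $(A,B)\mapsto(gAg^t,gBg^t)$, preserving $\pi$. We write $\Delta$ for the discriminant of $f$ or of $\pi(v)$. It has degree $4=\dim U$ on $U$ and degree $12=\dim V$ on $V$.

Let $T$ be $\Z$, $\Z_p$, or a field of characteristic $0$. For $f\in U(T)$, let $R_f=T\oplus T\omega\oplus T\theta$ be the ring with
\begin{equation}\label{table}
\omega\theta=-ad,\qquad \omega^2=-ac-b\omega+a\theta,\qquad \theta^2=-bd-d\omega+c\theta .
\end{equation}
The \emph{Delone--Faddeev correspondence} \cite{DF,GGS,GL} says that a cubic ring $R$ over $T$ with a basis of $R/T$ is isomorphic to $(R_f;\omega,\theta)$ for exactly one $f$, that $\Disc(R_f)=\Delta(f)$, and that changes of basis act by $f\mapsto(\det g)^{-1}g\cdot f$. Orders in cubic fields correspond to $\GL_2(\Z)$-orbits of forms irreducible over $\Q$, and the stabilizer of $f$ is isomorphic to $\Aut(R_f)$. (Over $\Z$ the factor $(\det g)^{-1}$ is absorbed by replacing $g$ with $\pm g$.)

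First let $k$ be a field of characteristic $0$, let $f\in U(k)$ satisfy $a\Delta\ne0$, and put $K=R_f$. For a basis $e=(e_1,e_2,e_3)$ of $K$ and $\delta\in K^\times$, define $v(e,\delta)=(A,B)$ by
\begin{equation}\label{pair}
e_ie_j/\delta\equiv b_{ij}\,\omega-a_{ij}\,\theta\pmod k .
\end{equation}
Then $g\cdot v(e,\delta)=v(ge,\delta)$ for $g\in\SL_3(k)$. Taking $e=(1,\omega,\theta)$ and $\delta=1$ gives the pair $\sigma(f)$ with
\[
xA+yB=\begin{pmatrix}0&y&-x\\ y&-ax-by&0\\ -x&0&-cx-dy\end{pmatrix}.
\]
This formula defines $\sigma(f)$ for every $f$, and $\pi(\sigma(f))=f$. Let $\det e$ be the determinant of $e$ with respect to $(1,\omega,\theta)$, let $\Nm$ be the norm, and let $\adj$ denote the adjugate of a matrix.

\begin{lemma}\label{field}
The points of $V(k)$ above $f$ are exactly the $v(e,\delta)$ with $\Nm(\delta)=(\det e)^2$. Such a point $(A,B)$ determines $(e,\delta)$ up to $(e,\delta)\sim(\kappa e,\kappa^2\delta)$, $\kappa\in K^\times$. Moreover:
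\begin{itemize}
\item[{\rm (a)}] in the basis $e$, the elements $\omega$ and $\theta$ act by $-\adj(A)B$ and $\adj(B)A$;
\item[{\rm (b)}] $A$ and $B$ have a common zero in $\P^2(k)$ if and only if $\delta$ is a square in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing Gram determinants with those of $\sigma(f)$ gives $\pi(v(e,\delta))=f\cdot(\det e)^2/\Nm(\delta)$.

Put $\xi=\omega/a$. By (\ref{table}), we have $\theta=a\xi^2+b\xi+c$ and $\xi\theta=-d$, so $K=k[\xi]$ and $f(\xi,1)=0$. If $\ell(u)$ is the $\theta$-coefficient of $u\in K$, then its $\omega$-coefficient is $\ell(\xi u)$, as one checks on $1,\omega,\theta$. Thus $v(e,\delta)$ consists of the matrices, in the basis $e$, of the bilinear forms
\begin{equation}\label{forms}
A(u,u')=-\ell(uu'/\delta),\qquad B(u,u')=-A(u,\xi u').
\end{equation}
In particular $\xi$ must act by $M=-A^{-1}B$.

Now take any $(A,B)$ above $f$. The characteristic polynomial $f(x,1)/a$ of $M$ is separable. Letting $\xi$ act by $M$ therefore gives an isomorphism of $K$-modules $k^3\cong K$, unique up to $K^\times$, and we let $e$ be the image of the standard basis. As $M$ is self-adjoint for $A$, we have $A(u,u')=A(uu',1)$. Both $A$ and the form $\ell(uu')$ are nondegenerate, so (\ref{forms}) holds for a unique $\delta\in K^\times$. This proves the first two assertions.

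The element $\omega$ acts by $aM=-\adj(A)B$, and $\theta$ acts by $aM^2+bM+c$. The latter equals $-dM^{-1}=\adj(B)A$ when $d\neq0$, and hence always, by Zariski density.

Finally, a common zero is an element $u\ne0$ with $u^2=t\delta$ for some $t\in k$. Here $t\ne0$ because $K$ is reduced. Taking norms shows that $t^3$ is a square, and hence so are $t$ and $\delta$. The converse is clear.
\end{proof}

To pass to rings, consider the ternary cubic form
\[\Phi_v(z)=\det\bigl(z,\,-\adj(A)Bz,\ \adj(B)Az\bigr).\]
By Lemma~\ref{field}(a), this is the determinant of $(u,\omega u,\theta u)$ with respect to $e$, where $u=\sum z_ie_i$. In particular $\Phi_{\sigma(f)}(1,0,0)=1$ identically in $f$. Call $v\in V(\Z_p)$ \emph{projective} if $\Phi_v$ takes a unit value on $\Z_p^3$, and call $v\in V(\Z)$ projective if it is so at every $p$. Over a field, all points count as projective.

\begin{lemma}\label{ring}
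Let $f\in U(T)$ satisfy $a\Delta\neq0$, and put $R=R_f$.
\begin{itemize}
\item[{\rm (a)}] A point $v(e,\delta)$ above $f$, over the fraction field of $T$, is a projective point of $V(T)$ if and only if $I=\sum Te_i$ is an $R$-module with $I^2=\delta R$.
\item[{\rm (b)}] If $T$ is $\Z_p$ or a field, the projective $\SL_3(T)$-orbits above $f$ correspond to the kernel of $\Nm:R^\times/R^{\times2}\to T^\times/T^{\times2}$. Each stabilizer is isomorphic to the kernel of $\Nm:R^\times[2]\to\{\pm1\}$.
\item[{\rm (c)}] If $T=\Z_p$, the sum of $1/|\Stab|$ over these orbits is $|2|_p^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim is local, and trivial for fields, so let $T=\Z_p$. If $I$ is an $R$-module with $I^2=\delta R$, then $v$ is integral. Also $I$ is invertible, hence principal, and a generator gives a unit value of $\Phi_v$. Conversely, let $v$ be integral and projective. Then $I$ is an $R$-module by Lemma~\ref{field}(a), and it is principal, so we may rescale to make $I=R$. Integrality now says that $\delta^{-1}R\subset\Q_p+R$. Write $\delta^{-1}\in t+R$ with $t\in\Q_p$. Then $t\omega\in\Q_p+R$, so $t\in\Z_p$. Thus $\delta^{-1}$ lies in $R$, and it is a unit because its norm $(\det e)^{-2}$ is.

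(b) We may take $e$ to be a basis of $R$ and $\delta\in R^\times$. Up to $\SL_3(T)$, the basis is determined by $r=\det e$. So the orbits are the pairs $(\delta,r)$ with $\Nm(\delta)=r^2$, modulo the pairs $(\kappa^2,\Nm(\kappa))$ with $\kappa\in R^\times$. Taking $\kappa=-1$ shows that the sign of $r$ is immaterial. An element $g$ fixes $v(e,\delta)$ exactly when $ge=\kappa e$ with $\kappa^2=1$, and then $\kappa\in R^\times$ and $\Nm(\kappa)=\det g$.

(c) For an abelian group $M$, put $q(M)=|M/M^2|/|M[2]|$. This quotient is multiplicative in short exact sequences and equals $1$ on finite groups. The logarithm identifies a subgroup of finite index in $R^\times$ with $\Z_p^3$, so $q(R^\times)=|2|_p^{-3}$. Likewise $q(\Z_p^\times)=|2|_p^{-1}$. Both norm maps in (b) are onto, as $\Nm(t)=t^3$ for $t\in T$. The sum is therefore $q(R^\times)/q(\Z_p^\times)$.
\end{proof}

\section{Irreducible pairs and (narrow) class groups}

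Call $f\in U(\Z)$ \emph{irreducible} if it is so over $\Q$. Call $v\in V(\Z)$ \emph{irreducible} if $\pi(v)$ is irreducible and $A,B$ have no common zero in $\P^2(\Q)$. Put
\[\Gamma_U=\GL_2(\Z),\qquad \Gamma_V=\GL_2(\Z)\times\SL_3(\Z).\]
By Lemma~\ref{ring}(b) over $\Q$, an irreducible $v$ has trivial stabilizer in $\SL_3(\Z)$. In either space, then, the stabilizer of an irreducible point embeds in $\Aut(R_f)$. It has order at most $3$, and is trivial unless $\Delta$ is a square.

Let $R=R_f$ be an order in a cubic field $K$. Let $H(R)$ be the group of pairs $(I,\delta)\in\I(R)\times K^\times$ with $I^2=\delta R$ and $\Nm(\delta)>0$, modulo the pairs $(\kappa R,\kappa^2)$. Every basis $e$ of such an $I$ has $(\det e)^2=\Nm(\delta)$, and $e$ is unique up to $\GL_3(\Z)=\pm\SL_3(\Z)$. So Lemmas~\ref{field} and~\ref{ring}(a) identify $H(R)$ with the set of projective $\SL_3(\Z)$-orbits above $f$. The irreducible orbits are those where $\delta$ is not a square. Acting on $v(e,\delta)$ by $\GL_2(\Z)$ amounts to using another basis of $R/\Z$ in (\ref{pair}). This leaves $R$, $I$ and $\delta$ unchanged, and so preserves projectivity at each prime.

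From now on, fix one of the cases (a), (b), (c) of Theorem~\ref{main}, and consider only orders of the corresponding signature. Let $h(R)$ be the number of classes in $H(R)$ for which $\delta$ is not a square and, in case (c), is totally positive.

\begin{lemma}\label{class}
In the three cases, $h(R)$ equals respectively
\[4|\Cl_2(R)|-|\I_2(R)|,\qquad 2|\Cl_2(R)|-|\I_2(R)|,\qquad |\Cl_2^+(R)|-|\I_2(R)|.\]
\end{lemma}

\begin{proof}
A class with $\delta$ a square has a unique representative $(I,1)$, so there are $|\I_2(R)|$ such classes.

The map $H(R)\to\Cl_2(R)$ is onto, since $\Nm(-1)=-1$. Its kernel is the group of units of norm $1$ modulo squares. By Dirichlet's theorem, this has order $4$ in case (a) and $2$ in case (b).

In case (c), let $H^+\subset H(R)$ be the subgroup where $\delta$ is totally positive. Let $H'$ be the group of the same pairs, taken modulo $(\kappa R,\kappa^2)$ for totally positive $\kappa$ only. Then $H'$ maps onto $\Cl_2^+(R)$ with kernel $E/E^2$, where $E\cong\Z^2$ is the group of totally positive units. It also maps onto $H^+$, with kernel the group of signatures modulo $\pm1$. Both kernels have order $4$, so $|H^+|=|\Cl_2^+(R)|$.
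\end{proof}

\section{Orbits in the cusp}

Let $W$ be either $U$ or $V$. Put $n=\dim W$ and $\Gamma=\Gamma_W$, and let $G$ be $\SL_2(\R)$ or $\SL_2(\R)\times\SL_3(\R)$ accordingly. The group $G$ has dimension $n-1$, and it acts on
\[W^1=\{w\in W(\R):|\Delta(w)|=1\}\]
with finite stabilizers (for $V$, use Lemma~\ref{ring}(b)). Its orbits are therefore open, and are the finitely many components of $W^1$. It follows that $\Gamma$ acts properly discontinuously on $W^1$.

\begin{lemma}\label{cusp}
The number of irreducible $\Gamma$-orbits on $W(\Z)$ with $|\Delta|<X$ is $O(X)$. For each $\varepsilon>0$ there is a compact set $C\subset W^1$ such that, for all $X$, at most $\varepsilon X$ of these orbits miss the cone $\R_{>0}C$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=X^{1/n}\ge1$. A lattice of covolume $1$ in $\R^m$ has a \emph{reduced basis}, that is, one whose lengths have product $O_m(1)$. Applying this to the lattice spanned by the rows of a matrix, we can write any element of $G$ as $\gamma tg$. Here $\gamma\in\Gamma$, the element $g$ lies in a fixed compact set, and
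\[t=\bigl({\rm diag}(s^{-1},s),\ {\rm diag}(t_1,t_2,t_3)\bigr),\qquad s\ge1,\quad t_1\le t_2\le t_3,\quad t_1t_2t_3=1,\]
with $s$ and the $t_i$ integral powers of $2$. (For $U$, take all $t_i=1$.) So there is a compact set $D\subset W^1$ such that every orbit in question meets $(0,\lambda)\,tD$ for some $t$. We claim that
\begin{equation}\label{block}
\#\{\mbox{irreducible orbits meeting }(0,\lambda)\,tD\}\ \ll\ \frac{X}{s\,t_3}.
\end{equation}
For $t_3=2^k$ there are $O(k+1)$ choices of $(t_1,t_2)$, so $\sum_t1/(st_3)$ converges. The lemma thus follows from (\ref{block}), with $C$ a finite union of sets $tD$.

To prove the claim, let $\nu\in\Gamma$ be lower triangular and unipotent. Suppose that its subdiagonal entry in $\GL_2(\Z)$ is at most $s^2$ in absolute value, and that its $(i,j)$ entry in $\SL_3(\Z)$ is at most $t_i/t_j$ in absolute value for $i>j$. There are at least $(st_3/t_1)^2$ such $\nu$, and all entries of $t^{-1}\nu t$ lie in $[-1,1]$. Hence $\nu$ carries $(0,\lambda)\,tD$ into the box $\lambda tD'$, where $D'$ is a fixed cube centred at $0$. Stabilizers have order at most $3$, so \emph{each orbit in $(\ref{block})$ has at least $\frac13(st_3/t_1)^2$ points in this box}. It remains to count the lattice points in the box, assuming that one of them is irreducible.

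For $U$, the sides of the box are $\lambda s^{-3},\lambda s^{-1},\lambda s,\lambda s^3$, up to a constant factor. All are $\gg1$, because an irreducible form has $a\ne0$. The box thus contains $O(X)$ lattice points, and there are $O(X/s^2)$ orbits.

For $V$, the sides in the directions $a_{ij}$ and $b_{ij}$ are, up to a constant factor,
\[\alpha_{ij}=\lambda t_it_j/s,\qquad \beta_{ij}=\lambda st_it_j\qquad(i\le j),\]
and their product is $X$. An irreducible point has $(a_{11},b_{11})\ne(0,0)$, so $\beta_{11}\gg1$. It also has $\det A\ne0$, so neither the first row nor the upper left $2\times2$ block of $A$ vanishes. This gives $\alpha_{13},\alpha_{22}\gg1$. Moreover $1\le|\det A|\ll(\lambda/s)^3$, so $s\ll\lambda$.

Thus every side other than $\alpha_{11}\le\alpha_{12}$ is $\gg1$, and the box contains $O\bigl(X(1+\alpha_{11}^{-1}+\alpha_{11}^{-1}\alpha_{12}^{-1})\bigr)$ lattice points. Dividing by $(st_3/t_1)^2$, we find that the number of orbits is
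\[
\ll X\left(\frac{t_1^2}{s^2t_3^2}+\frac1{\lambda s\,t_3^2}+\frac1{\lambda^2t_3}\right)\ll\frac X{s\,t_3},
\]
as claimed.
\end{proof}

Densities of subsets of $W(\Z)$ will be taken with respect to growing cubes centred at $0$. An orbit with $|\Delta|<X$ that meets $\R_{>0}C$ has a point in such a cube of side $O_\varepsilon(X^{1/n})$. Hence, if $E\subset W(\Z)$ has upper density $\eta$, then for every $\varepsilon>0$,
\begin{equation}\label{sparse}
\limsup_{X\to\infty}\frac1X\,\#\{\mbox{irreducible orbits contained in $E$ with }|\Delta|<X\}\le\varepsilon+O_\varepsilon(\eta).
\end{equation}

\section{Numbers of orbits satisfying local conditions}

Let $S_p(U)$ be the set of $f\in U(\Z_p)$ with $R_f\in\Sigma_p$, and let $S_p(V)$ be the set of projective points above $S_p(U)$. The boundaries of these sets lie in the null set $\{\Delta=0\}$. Indeed, nondegenerate $\GL_2(\Z_p)$-orbits in $U(\Z_p)$ are open, and projectivity is a condition modulo $p$.

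Let $S_\infty(W)\subset W(\R)$ be given by $\Delta>0$ in cases (a) and (c), and by $\Delta<0$ in case (b). For $W=V$ in case (c), require also that $A$ and $B$ have a common real zero. By Lemma~\ref{field}(b), this says that $\delta$ is totally positive. Each $S_\infty(W)$ is a $\Gamma$-invariant union of components of $\{\Delta\ne0\}$.

Let $N_W(X)$ count the irreducible $\Gamma$-orbits with $|\Delta|<X$ that lie in $S_\infty(W)$ and in every $S_p(W)$. Define $N_W^Y(X)$ in the same way, but omit the conditions at primes $p>Y$.

\begin{lemma}\label{tail}
We have $\displaystyle\lim_{Y\to\infty}\limsup_{X\to\infty}\,\bigl(N_W^Y(X)-N_W(X)\bigr)/X=0$.
\end{lemma}

\begin{proof}
\emph{Ekedahl's sieve} (\cite{Ek}, \cite[Lemma~21]{PS}) concerns a closed subscheme $Z$ of affine space over $\Z$ such that $Z_\C$ has codimension at least $2$. It states that the upper density of the integer points that reduce into $Z(\F_p)$ for some $p>Y$ tends to $0$ as $Y\to\infty$.

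Define $Z_U$ by $b^2-3ac=bc-9ad=c^2-3bd=0$. Outside characteristics $2$ and $3$, its points are the multiples of cubes of linear forms, so it has codimension $2$. Let $Z_V$ be the union of $\pi^{-1}(Z_U)$ and the locus where all coefficients of $\Phi_v$ vanish. Then $Z_V$ is $\SL_3$-invariant and $\sigma^{-1}(Z_V)=Z_U$.

Suppose that $Z_V$ had a component $\{P=0\}$ of codimension $1$ over $\C$. Then $P$ would be invariant, since $\SL_3$ is connected and has no nontrivial characters. The polynomial $P\circ\sigma$ has no zeros outside $Z_U$, so it is constant. But $\SL_3(\C)\sigma(U(\C))$ is dense in $V(\C)$ by Lemma~\ref{ring}(b), so $P$ is constant, a contradiction. By Ekedahl's sieve and (\ref{sparse}), we may therefore discard the orbits all of whose points reduce into $Z_W$ at some $p>Y$.

Take $Y$ large, and consider a remaining orbit counted by $N_W^Y-N_W$. Choose a point in it that avoids $Z_W$ at all $p>Y$. If $W=V$, this point is projective. Let $f$ be its cubic form, put $R=R_f$, and choose $p>Y$ with $R_p:=R\otimes\Z_p\notin\Sigma_p$. By acceptability $p\mid\Delta$, so $f$ has a double root and a simple root modulo $p$. By Hensel's lemma, a change of basis over $\Z_p$ makes $a=0$ and $b$ a unit. Then $-\omega/b$ is an idempotent by (\ref{table}), so $R_p=\Z_p\times Q$ for a quadratic order $Q$. By acceptability again, $Q$ is not maximal. Hence $Q=\Z_p+pQ'$ for a quadratic order $Q'$.

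Let $R'$ be the order containing $R$ with index $p$ such that $R'_p=\Z_p\times Q'$. Then $|\Disc(R')|<X/p^2$. Each $R'$ arises from at most three orders $R$, one for each factor $\Z_p$ of $R'_p$.

We also have $h(R)\le8h(R')$. To see this, note that the homomorphism $H(R)\to H(R')$, $(I,\delta)\mapsto(IR',\delta)$, preserves the square class of $\delta$. Its kernel consists of classes $(I,1)$ with $IR'=R'$. It therefore embeds in $M[2]$, where $M$ is the finite group $(R'_p)^\times/R_p^\times$. As $p$ is odd, the proof of Lemma~\ref{ring}(c) gives
\[|M[2]|=|M/M^2|\le|(R'_p)^\times/(R'_p)^{\times2}|=|(R'_p)^\times[2]|\le8.\]

By Section 3 and Lemma~\ref{cusp}, the sum of $1+h(R')$ over all orders with $|\Disc(R')|<X/p^2$ is $O(X/p^2)$. Summing over $p>Y$, we conclude that only $O(X/Y)$ orbits remain.
\end{proof}

Using the standard measures on $W(\R)$ and $W(\Z_p)$, put
\[\mu_\infty(W)=\vol\bigl(\Gamma\backslash\{w\in S_\infty(W):|\Delta(w)|<1\}\bigr),\qquad \mu_p(W)=\vol(S_p(W)).\]

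\begin{theorem}\label{count}
The volume $\mu_\infty(W)$ is finite, and
\[\lim_{X\to\infty}\frac{N_W(X)}X=\mu_\infty(W)\prod_p\mu_p(W).\]
The orbits with square discriminant contribute $o(X)$ to $N_W(X)$.
\end{theorem}

\begin{proof}
\emph{Hilbert's irreducibility theorem}, in density form \cite{Co}, states that a polynomial in $\Q[w_1,\dots,w_n][x]$ that is irreducible over $\Q(w_1,\dots,w_n)$ stays irreducible, of the same degree, for all $w\in\Z^n$ outside a set of density $0$. Apply it to $f(x,1)$, to $x^2-\Delta$ and, when $W=V$, to the resultant in $z$ of the quadratic forms $A(x,1,z)$ and $B(x,1,z)$. Each has an irreducible specialization of full degree. For the first two, take $f=x^3-2y^3$ and $v=\sigma(f)$. For the third, the forms $z^2+xy+y^2$ and $yz-x^2$ give $x^4+x+1$. A pair whose resultant is an irreducible quartic has no common rational zero.

Outside a set of density $0$, then, the points of $W(\Z)$ are irreducible with nonsquare discriminant, and so have trivial stabilizer. The last assertion now follows from (\ref{sparse}).

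Let $\varepsilon$ and $C$ be as in Lemma~\ref{cusp}. Choose a continuous, compactly supported $\psi_0\ge0$ on $W^1$ with $\psi_0\ge1$ on $C$. Put $\psi=\psi_0/\max(1,\sum_{\gamma\in\Gamma}\psi_0\circ\gamma)$, and extend $\psi$ to be constant along rays. The invariant function $\Psi=\sum_\gamma\psi\circ\gamma$ takes values in $[0,1]$ and equals $1$ on $\R_{>0}C$. The sum of $\psi$ over an orbit with trivial stabilizers is the value of $\Psi$ there, so
\[N_W^Y(X)=\sum_w\psi(w)+O(\varepsilon X)+o(X).\]
Here $w$ runs over \emph{all} points of $W(\Z)$ with $|\Delta|<X$ that lie in $S_\infty(W)$ and in $S_p(W)$ for $p\le Y$.

After scaling by $X^{-1/n}$, this is a Riemann sum for a bounded function that has bounded support and is continuous almost everywhere. Approximating each $S_p(W)$ from inside and outside by unions of residue classes, we obtain
\[\lim_{X\to\infty}\frac1X\sum_w\psi(w)=\prod_{p\le Y}\mu_p(W)\cdot\int_{w\in S_\infty(W),\ |\Delta|<1}\psi(w)\,dw.\]
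The group $\Gamma$ acts faithfully and linearly, hence freely almost everywhere. The integral therefore equals that of $\Psi$ over the quotient by $\Gamma$, and it tends to $\mu_\infty(W)$ as $C$ exhausts $W^1$. Taking $Y=1$, the bound $O(X)$ of Lemma~\ref{cusp} shows that $\mu_\infty(W)<\infty$. For any $Y$, letting $\varepsilon\to0$ and $C$ exhaust $W^1$ gives $N_W^Y(X)/X\to\mu_\infty(W)\prod_{p\le Y}\mu_p(W)$. Now apply Lemma~\ref{tail}.
\end{proof}

\section{Proof of Theorems~\ref{fields} and~\ref{main}}

The number of orders $R\in\Sigma$ of our signature with $|\Disc(R)|<X$ is $N_U(X)$. By Section 3, such an order contributes $h(R)$ orbits to $N_V(X)$ if its discriminant is not a square, and between $h(R)/3$ and $h(R)$ orbits otherwise. So the sum of $h(R)$ over these orders is $N_V(X)+o(X)$, by Theorem~\ref{count}.

Each $\mu_p(U)$ is positive, since $S_p(U)$ is open and nonempty. For large $p$ this set contains every $f$ with $p^2\nmid\Delta$. As the hypersurface $\Delta=0$ is smooth modulo $p$ away from $Z_U$, it follows that $\mu_p(U)=1-O(p^{-2})$. The limit in Theorem~\ref{count} is thus nonzero for $U$, and the mean of $h(R)$ is
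\begin{equation}\label{ratio}
\frac{\mu_\infty(V)}{\mu_\infty(U)}\prod_p\frac{\mu_p(V)}{\mu_p(U)}.
\end{equation}

Let $dv$ and $df$ be the standard volume forms on $V$ and $U$, and let $dg$ generate the invariant volume forms on $\SL_3$ over $\Z$. The group $\GL_2(\C)$ is transitive on nondegenerate binary cubic forms. By Lemma~\ref{ring}(b), $\GL_2(\C)\times\SL_3(\C)$ is then transitive on $\{v\in V(\C):\Delta\ne0\}$. On this set $\pi$ is a submersion, because it is one along the section $\sigma$. Its fibres are quotients of $\SL_3$ by finite groups, and so carry the form $dg$. We may therefore write
\[dv=J\cdot dg\wedge\pi^*df,\]
where the function $J$ never vanishes and is rational at rational points. The group $\SL_3$ preserves all three forms. An element of $\GL_2$ preserves $dg$, and multiplies both $dv$ and $df$ by the sixth power of its determinant. Hence $J$ is invariant, and is a constant in $\Q^\times$.

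Now integrate along the fibres of $\pi$, ignoring the null set $a\Delta=0$. Lemma~\ref{ring} gives
\begin{align*}
\mu_p(V)&=|J|_p\cdot\vol(\SL_3(\Z_p))\cdot|2|_p^{-2}\cdot\mu_p(U),\\
\mu_\infty(V)&=|J|\cdot\vol(\SL_3(\Z)\backslash\SL_3(\R))\cdot m\cdot\mu_\infty(U),
\end{align*}
where $m$ is the sum of $1/|\Stab|$ over the $\SL_3(\R)$-orbits in $S_\infty(V)$ above a given $f\in S_\infty(U)$. We read off $m$ from Lemma~\ref{ring}(b). When $R_f=\R^3$ there are four orbits, each with stabilizer of order $4$, and $\delta$ is totally positive on just one of them. When $R_f=\R\times\C$ there is one orbit, with stabilizer of order $2$. So $m=1,\frac12,\frac14$ in cases (a), (b), (c).

\emph{Minkowski's formula} (see \cite{Weil}) states that $\vol(\SL_3(\Z)\backslash\SL_3(\R))=\zeta(2)\zeta(3)$, while $\vol(\SL_3(\Z_p))=(1-p^{-2})(1-p^{-3})$. The product of these volumes is $1$, and so is $|J|\prod_p|J|_p$. By (\ref{ratio}), the mean of $h(R)$ is $4m$, which is $4$, $2$ or $1$. Lemma~\ref{class} now gives Theorem~\ref{main}; in case (b) we have $\Cl^+(R)=\Cl(R)$ because there is only one real place.

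For Theorem~\ref{fields}, let $\Sigma_p$ consist of the maximal orders in the permitted \'etale algebras. This collection is acceptable, and $\I_2(R)$ is trivial for each $R\in\Sigma$ because $\I(R)$ is free abelian. \hfill$\Box$

\end{document}
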